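\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\rn}{n}
\DeclareMathOperator{\type}{type}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathscr O}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\dA}{\mathcal A}
\newcommand{\dB}{\mathcal B}
\newcommand{\fO}{\mathfrak O}
\newcommand{\rc}{\mathrm c}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\prr}[1]{(\!(#1)\!)}
\newcommand{\pbb}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\theoremstyle{definition}
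\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A quaternionic lattice and a fake quadric]{A Short Construction of a Quaternionic Lattice of Rank $2$ and of a Fake Quadric in Characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rungtanapirom found an arithmetic lattice in $\PGL_2(\bF_2\prr t)\times\PGL_2(\bF_2\prr t)$ that is simply transitive on the vertices of a product of two trivalent trees, and used a subgroup of index $4$ to uniformize a fake quadric. We give short proofs of both results, with all computations done by hand. Simple transitivity comes from one formula for the reduced norm. The Albanese variety vanishes because the subgroup has no quotient of order $2$. The same argument shows that the Picard scheme of the surface is reduced.
\end{abstract}

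\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is an arithmetic group that is extremal both as a lattice in a product of trees and as the uniformizing group of an algebraic surface. Write $T_3$ for the trivalent tree. A finite square complex with $N$ vertices that is a free quotient of $T_3\times T_3$ has Euler characteristic $N/4$, so $N\geq4$. Rungtanapirom \cite{Ru} showed that a quaternionic lattice in characteristic $2$ attains this bound. We give a new proof of the main result of that paper.

\begin{thmABC}[see Theorem \ref{thm:lattice}]\label{thmA}
The quaternion algebra $[z,1+z^3)$ over $\bF_2(z)$ gives rise to an arithmetic lattice $\Lambda$ for which the following holds.
\begin{enumerate}
\item $\Lambda$ is simply transitive on the vertices of the product $T_3\times T_3$ of Bruhat--Tits trees.
\item $\Lambda$ has the presentation
\begin{equation}\label{eq:pres}
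\Lambda=\bigl\langle b_1,b_2,c_1,c_2\ \big|\ c_1^2,\ c_2^2,\ c_1c_2=c_2c_1,\ b_1b_2c_1b_2,\ b_1c_2b_1b_2^{-1}\bigr\rangle .
\end{equation}
The sets $\dA=\{b_1,b_1^{-1},c_1\}$ and $\dB=\{b_2,b_2^{-1},c_2\}$ form a $V_4$-structure. Its square complex $\Sigma$ has four vertices, twelve edges and nine squares, and $\Lambda$ is isomorphic to the orbispace fundamental group $\pi_1^\orb(\Sigma,V_4)$.
\item The group $\pi_1(\Sigma)$ corresponds to a torsion-free normal subgroup $\Gamma$ with $\Lambda/\Gamma\cong V_4$.
\end{enumerate}
\end{thmABC}

We also reprove the geometric application, in a stronger form.

\begin{thmABC}[see Theorem \ref{thm:quadric}]\label{thmB}
Let $X_\Gamma$ be the projective scheme over $\bF_2\pbb t$ uniformized by $\Gamma$, as in Proposition \ref{prop:alg}. Its generic fiber $X$ is a fake quadric over $\bF_2\prr t$. Moreover $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, so the Picard scheme of $X$ is reduced.
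\end{thmABC}

Whether this Picard scheme is reduced is left open in the final remark of \cite{Ru}.

\smallskip

The mechanism behind Theorem \ref{thmA} is classical: in a definite quaternion order, the elements of prime norm move a vertex of a Bruhat--Tits tree to its neighbors, and the units give its stabilizer. It underlies the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}, Chiu \cite{Chiu} and Morgenstern \cite{Mor}, and the lattices of Mozes \cite{Moz} and Burger and Mozes \cite{BM}. Mendel and Yu \cite{MY} treat it systematically over number fields. Over $\bF_q(t)$ with $q$ odd, simply transitive lattices in $T_{q+1}\times T_{q+1}$ are due to Stix and Vdovina \cite{SV}. Rungtanapirom, Stix and Vdovina \cite[\S2]{RSV} extend these to all $q$ and more factors, and find the units of their order by comparing degrees in the norm form, as we do here. Their algebra is ramified at two rational places, so for $q=2$ it supplies only one trivalent tree and does not cover Theorem \ref{thmA}.

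\smallskip

Uniformization of varieties over local fields goes back to Mumford \cite{Mum72,Mum79}, Kurihara \cite{Kur} and Mustafin \cite{Mus}. Stix and Vdovina \cite{SV} used it to obtain a fake quadric in characteristic $3$, whose Picard scheme is not reduced. Mendel and Vdovina \cite{MV} have recently obtained $p$-adic examples. Our construction of $X_\Gamma$ is that of \cite{SV,Ru}, and so is the resolution of the structure sheaf in Proposition \ref{prop:coh}, which serves there to compute the Euler characteristic.

\subsection*{Construction of $\Gamma$ (sketch)}
We keep the algebra, the lattice and the generators of \cite{Ru}, but change coordinates. With $s=1/(1+z)$, the algebra has generators $c,x$ subject to
\[
c^2=s,\qquad x^2+x=s,\qquad xc+cx=\delta:=c^2+c+1 .
\]
Thus $x$ acts on polynomials in $c$ as a derivation, and the reduced norm becomes
\[
\rn(f+gx)=f^2+(cg)^2+(\delta fg)' \qquad (f,g\in\bF_2[c]).
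\]
A comparison of degrees shows that the only unit of the order $\bF_2[c]\oplus\bF_2[c]x$ is $1$. Of the six nonscalar $\bF_2$-linear combinations of $1,c,x$, three have norm $s$ and three have norm $1+s$. These two facts give simple transitivity. The $1$-skeleton of $T_3\times T_3$ is then a Cayley graph of $\Lambda$, from which the rest of Theorem \ref{thmA} is read off. This replaces the analysis of torsion elements and the Seifert--van Kampen and cocycle computations of \cite{Ru}.

For Theorem \ref{thmB}, semicontinuity bounds $\dim H^1(X,\cO_X)$ by $\dim\Hom(\Gamma,\bF_2)$. The latter is zero because $\Lambda$ is a split extension of $V_4$ by $\Gamma$ and has two generators. This replaces the use in \cite{Ru} of Kummer \'etale cohomology, local permutation groups and a machine-computed presentation of $\Gamma$.

\subsection*{Outline}
Section \ref{sec:complex} describes the quotient complex of a simply transitive action. Section \ref{sec:lattice} proves Theorem \ref{thmA}, and Section \ref{sec:quadric} proves Theorem \ref{thmB}. We take definitions from \cite{Ru} but use none of its results.

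\subsection*{Notation and terminology}
We write $V_4=\{1,\gamma_1,\gamma_2,\gamma_1\gamma_2\}$ for the Klein four-group. In a product $\Delta_1\times\Delta_2$ of trees, an edge is \textbf{vertical} if its first coordinate varies, and \textbf{horizontal} otherwise. In a ring of characteristic $2$ we put $[p,q]=pq+qp$. A \textbf{fake quadric} is a smooth projective minimal surface of general type with $\rc_1^2=8$, $\rc_2=4$ and trivial Albanese variety.

\section{Square complexes from simply transitive actions}\label{sec:complex}

\subsection{The complex of a $V_4$-structure}
The following notions are those of \cite[\S\S2.1, 2.3]{Ru}. The vertex called $s_{ij}$ there is our $\gamma_2^i\gamma_1^j$.

\begin{defi}
A \textbf{$V_4$-structure} in a group is a pair $(\dA,\dB)$ of finite subsets, each closed under inversion, which together generate the group, and such that $(a,b)\mapsto ab$ and $(a,b)\mapsto ba$ are bijections from $\dA\times\dB$ onto the same set.

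Its \textbf{square complex} $\Sigma_{\dA,\dB}$ has vertex set $V_4$. From each vertex $\gamma$ there is one oriented edge labeled $a$ to $\gamma\gamma_1$ for every $a\in\dA$, and one labeled $b$ to $\gamma\gamma_2$ for every $b\in\dB$. Reversing an edge inverts its label. For each relation $ab'=ba'$ with $a,a'\in\dA$ and $b,b'\in\dB$ there is one square, bounded by the two paths that start at $1$ and are labeled $(a,b')$ and $(b,a')$. The group $V_4$ acts by translating the vertices and preserving the labels of oriented edges.
\end{defi}

\begin{defi}
For $\Sigma=\Sigma_{\dA,\dB}$, the group $\pi_1^\orb(\Sigma,V_4)$ consists of the pairs $([\alpha],\gamma)$, where $[\alpha]$ is a homotopy class of paths from the vertex $1$ to the vertex $\gamma$. The product is $([\alpha],\gamma)([\beta],\gamma')=([\alpha*\gamma\beta],\gamma\gamma')$. The pairs with $\gamma=1$ form the subgroup $\pi_1(\Sigma)$.
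\end{defi}

\subsection{Comparison with a product of trees}
The next statement is the usual Cayley complex argument; compare \cite[\S2]{SV} and \cite[\S2.5]{Ru}.

\begin{prop}\label{prop:cayley}
Let a group $\Lambda$ act on two infinite locally finite trees $\Delta_1,\Delta_2$, and let $w=(w_1,w_2)$ be a vertex of $\Delta=\Delta_1\times\Delta_2$ with trivial stabilizer. Let $\dA,\dB\subseteq\Lambda$ be closed under inversion, and suppose that $\dA w$ and $\dB w$ are the sets of vertical and of horizontal neighbors of $w$.
\begin{enumerate}
\item $\Lambda$ is simply transitive on the vertices of $\Delta$, and $(\dA,\dB)$ is a $V_4$-structure.
\item $\Lambda$ is presented on the generating set $\dA\cup\dB$ by the relations $\ell\cdot\ell^{-1}=1$ for $\ell\in\dA\cup\dB$, together with the relations $ab'=ba'$ that hold in $\Lambda$.
\item There is a torsion-free normal subgroup $\Gamma$ with $\Lambda/\Gamma=V_4$ such that
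\begin{equation}\label{eq:free}
\text{if $\lambda\in\Gamma$ and the vertices $u$ and $\lambda u$ lie in a common square, then $\lambda=1$.}
\end{equation}
The quotient $\Gamma\backslash\Delta$ is $V_4$-equivariantly isomorphic to $\Sigma=\Sigma_{\dA,\dB}$, and there is an isomorphism $\pi_1^\orb(\Sigma,V_4)\cong\Lambda$ taking $\pi_1(\Sigma)$ to $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The neighbors of $\lambda w$ are the vertices $\lambda\ell w$ with $\ell\in\dA\cup\dB$. As $\Delta$ is connected, $\langle\dA,\dB\rangle$ is transitive on the vertices. As $w$ has trivial stabilizer, this subgroup is $\Lambda$ and the action is simply transitive. Give the oriented edge from $\lambda w$ to $\lambda\ell w$ the label $\ell$. The labels are $\Lambda$-invariant, and words in $\dA\cup\dB$ correspond to edge paths starting at $w$. The corner opposite to $w$ in a square is reached from $w$ by exactly one path labeled $(a,b')$ and exactly one labeled $(b,a')$, and every path of either kind ends at such a corner. Hence $(\dA,\dB)$ is a $V_4$-structure, and the squares at $w$ correspond to the relations $ab'=ba'$.

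(2) The relations $ab'=ba'$ turn any word into a word in $\dA$ followed by a word in $\dB$. If the word is trivial in $\Lambda$, these two parts trace closed paths in $\Delta_1$ and in $\Delta_2$. A closed path in a tree disappears on deleting backtracks, that is, subwords $\ell\cdot\ell^{-1}$.

(3) Put $\type(u_1,u_2)=\gamma_1^{d(w_1,u_1)}\gamma_2^{d(w_2,u_2)}$ and $\chi(\lambda)=\type(\lambda w)$. Since trees are bipartite, $\type(\lambda u)=\chi(\lambda)\type(u)$. So $\chi\colon\Lambda\to V_4$ is a homomorphism, sending $\dA$ to $\gamma_1$ and $\dB$ to $\gamma_2$. Let $\Gamma$ be its kernel. The four corners of a square have different types, so \eqref{eq:free} follows from (1). In particular $\Gamma$ acts freely on $\Delta$. An element of finite order in $\Gamma$ inverts no edge of either tree, hence fixes a vertex in each, and is therefore trivial.

The $\Gamma$-orbit of a vertex is determined by its type, and that of an oriented edge by its label and the type of its origin. Each square has exactly one corner of type $1$, so its orbit contains exactly one square at $w$. This identifies $\Gamma\backslash\Delta$ with $\Sigma$, and $\Lambda/\Gamma$ acts by translating types and preserving labels.

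Finally, given $([\alpha],\gamma)$, lift $\alpha$ to a path in $\Delta$ starting at $w$. It ends at $\lambda w$ for a unique $\lambda\in\Lambda$, and $\chi(\lambda)=\gamma$. Since $\Delta$ is simply connected, this defines a bijection $\pi_1^\orb(\Sigma,V_4)\to\Lambda$ taking $\pi_1(\Sigma)$ to $\Gamma$. If $\beta$ lifts to a path from $w$ to $\mu w$, then $\gamma\beta$ lifts to a path from $\lambda w$ to $\lambda\mu w$. So the bijection is a homomorphism.
\end{proof}

\section{The quaternionic lattice}\label{sec:lattice}

\subsection{The algebra and its norm form}
Let $K=\bF_2(z)$, and let $Q=[z,1+z^3)$ be the quaternion algebra over $K$ with generators $I,J$ and relations
\[
I^2+I=z,\qquad J^2=1+z^3,\qquad JI=(I+1)J.
\]
Put $R_1=\bF_2[z,\frac1{z(1+z)}]$ and $\fO_1=R_1\oplus R_1I\oplus R_1J\oplus R_1IJ$. The group we study is
\[
\Lambda:=\fO_1^\times/R_1^\times\ \subseteq\ Q^\times/K^\times .
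\]
It is $S$-arithmetic for the set $S$ of places $z=0,1,\infty$, and is called $G(R_1)$ in \cite{Ru}. We set
\[
s=\frac1{1+z},\qquad x=I+sJ,\qquad c=1+z+sIJ,\qquad y=x+c+1,\qquad \delta=c^2+c+1.
\]
Then $K=\bF_2(s)$ and $R_1=\bF_2[s,\frac1{s(1+s)}]$.

\begin{lem}\label{lem:order}
\begin{enumerate}
\item The $K$-algebra $Q$ is presented by the generators $c,x$ and the relations
\begin{equation}\label{eq:rel}
c^2=s,\qquad x^2+x=s,\qquad [x,c]=\delta .
\end{equation}
\item $\fO:=\bF_2[c]\oplus\bF_2[c]x$ is an $\bF_2[s]$-order with basis $1,c,x,cx$, and $R_1\fO=\fO_1$.
\item There is a ring automorphism $\theta$ of $Q$ with $\theta(\fO)=\fO$ and
\[
\theta(s)=1+s,\qquad\theta(c)=c+1,\qquad\theta(x)=y,\qquad\theta(y)=x+1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $[I,J]=J$, $[I,IJ]=IJ$, $[J,IJ]=J^2$ and $(IJ)^2=zJ^2$, and also $s^2J^2=s+z$. Hence
\begin{align*}
x^2+x&=z+s([I,J]+J)+s^2J^2=s,\\
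c^2&=1+z^2+z(s+z)=1+zs=s,\\
[x,c]&=sIJ+s^2J^2=c+1+s=\delta.
\end{align*}
So $K(c)=\bF_2(c)$ is a quadratic field extension of $K$. It does not contain $x$, since $\delta\neq0$. Thus $1,c,x,cx$ is a basis of $Q$, and \eqref{eq:rel} determines the multiplication.

(2) By \eqref{eq:rel}, $\fO$ is a ring with the stated basis, and clearly $R_1\fO\subseteq\fO_1$. Conversely,
\[
xI=I+z+sIJ+sJ=y.
\]
So $I=s^{-1}(x+1)y$ and $J=s^{-1}(x+I)$ lie in $R_1\fO$.

(3) We have $(c+1)^2=1+s$ and $y^2+y=(x^2+x)+(c^2+c)+[x,c]=1+s$. Also $[y,c+1]=\delta$, and $\delta$ is unchanged under $c\mapsto c+1$. So $c+1$ and $y$ satisfy \eqref{eq:rel} with $1+s$ in place of $s$. They generate the ring $\fO$, and $\theta(y)=y+c=x+1$.
\end{proof}

Let $\rn(q)=q\bar q$ be the reduced norm, and let a prime denote $d/dc$.

\begin{lem}\label{lem:norm}
For $f,g\in\bF_2[c]$, not both zero,
\[
\rn(f+gx)=f^2+(cg)^2+(\delta fg)'
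\]
has degree $2\max(\deg f,\deg cg)$ in $c$. In particular, the only element of $\fO$ of norm $1$ is $1$.
\end{lem}

\begin{proof}
By \eqref{eq:rel} we have $\bar c=c$, $\bar x=x+1$ and $xf=fx+\delta f'$. Therefore
\[
\rn(f+gx)=(f+gx)\bigl(f+(x+1)g\bigr)=f^2+sg^2+fg+(fxg+gxf)=f^2+(cg)^2+fg+\delta(fg)'.
\]
Since $\delta'=1$, this is the stated formula.

Let $m=\max(\deg f,\deg cg)$. The term $(\delta fg)'$ has degree at most $\deg f+\deg cg$. If $\deg f\neq\deg cg$, then exactly one of the three terms has degree $2m$ and the others have smaller degree. If $\deg f=\deg cg$, then $\delta fg$ has the odd degree $2m+1$, so all three terms have leading term $c^{2m}$, and so does their sum. Norm $1$ thus forces $g=0$ and $f=1$.
\end{proof}

\begin{rmk}\label{rmk:ram}
The same proof applies to $f,g\in\bF_2\prr{1/c}$. So $Q$ remains a division algebra at the place $s=\infty$, that is, $z=1$. This place of $S$ contributes only a compact factor.
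\end{rmk}

\subsection{The Bruhat--Tits action}
Let $\tau=s+s^2+s^4+\cdots\in\bF_2\pbb s$, so that $\tau^2+\tau=s$. The matrices
\[
\rho_1(c)=\begin{pmatrix}0&s\\1&0\end{pmatrix},\qquad
\rho_1(x)=\begin{pmatrix}\tau&1+s\\0&1+\tau\end{pmatrix}
\]
satisfy \eqref{eq:rel}. They define a splitting $\rho_1\colon Q\to M_2(\bF_2\prr s)$ at the place $s=0$, that is, $z=\infty$. Then $\rho_2=\rho_1\circ\theta$ is a splitting at the place $s=1$, that is, $z=0$. We have $\det\rho_1(q)=\rn(q)$ and $\det\rho_2(q)=\theta(\rn(q))$, and both $\rho_i$ map $\fO$ into $M_2(\bF_2\pbb s)$. Modulo $s$, the images of $1,c,x,cx$ under $\rho_1$ are
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
\begin{pmatrix}0&1\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
which are linearly independent. Hence for $q\in\fO$,
\begin{equation}\label{eq:prim}
\rho_1(q)\equiv0 \bmod s\iff q\in s\fO,\qquad \rho_2(q)\equiv0\bmod s\iff q\in(1+s)\fO .
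\end{equation}

We use the following facts from \cite[Ch.~II, \S1]{Serre}. The Bruhat--Tits tree of $\PGL_2(\bF_2\prr s)$ is $T_3$, and its vertex stabilizers are compact and open. An invertible matrix with entries in $\bF_2\pbb s$, not all divisible by $s$, moves the standard vertex by a distance equal to the valuation of its determinant. Let $\Delta_i$ be this tree with $\Lambda$ acting through $\rho_i$, let $w_i$ be its standard vertex, and put $w=(w_1,w_2)$.

By their quadratic equations, $x,x+1,c$ have norm $s$, and $y,y+1,c+1$ have norm $1+s$. So all six are units of $\fO_1$.

\begin{defi}\label{def:gens}
Let $b_1,c_1,b_2,c_2\in\Lambda$ be the classes of $x,\ c,\ y,\ c+1$, respectively. Put $\dA=\{b_1,b_1^{-1},c_1\}$ and $\dB=\{b_2,b_2^{-1},c_2\}$.
\end{defi}

Then $b_1^{-1}$ and $b_2^{-1}$ are the classes of $x+1$ and $y+1$, and $c_1^2=c_2^2=1$. Multiplying $x,c,y,c+1$ by $1+z$ gives
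\[
(1+z)I+J,\qquad 1+z^2+IJ,\qquad z+z^2+(1+z)I+J+IJ,\qquad z+z^2+IJ .
\]
So $(\dA,\dB)$ is exactly the pair considered in \cite[\S3.3]{Ru}.

\begin{prop}\label{prop:action}
The stabilizer of $w$ in $\Lambda$ is trivial. The sets $\dA w$ and $\dB w$ are the sets of vertical and of horizontal neighbors of $w$.
\end{prop}

\begin{proof}
Since $\fO_1=R_1\fO$, any $\lambda\in\Lambda$ has a representative $q\in\fO$ that is divisible neither by $s$ nor by $1+s$. Its norm lies in $\bF_2[s]\cap R_1^\times$, so $\rn(q)=s^{m_1}(1+s)^{m_2}$. By \eqref{eq:prim} and the distance formula,
\[
d(w_1,\lambda w_1)=m_1,\qquad d(w_2,\lambda w_2)=m_2 .
\]
If $\lambda$ fixes $w$, then $\rn(q)=1$, and $q=1$ by Lemma \ref{lem:norm}.

The elements of $\dA$ have $(m_1,m_2)=(1,0)$, so they send $w$ to vertical neighbors. They are distinct, since no two of $x,x+1,c$ are proportional. As the stabilizer is trivial, they reach all three vertical neighbors. The same argument applies to $\dB$.
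\end{proof}

\subsection{The presentation}

\begin{thm}\label{thm:lattice}
Under $(\rho_1,\rho_2)$, the arithmetic group $\Lambda$ is a cocompact lattice in the product $\PGL_2(\bF_2\prr s)\times\PGL_2(\bF_2\prr s)$, and it has properties \textup{(1)--(3)} of Theorem \ref{thmA}.
\end{thm}

\begin{proof}
By Proposition \ref{prop:action}, we may apply Proposition \ref{prop:cayley}. So $\Lambda$ is simply transitive on the vertices of $\Delta=\Delta_1\times\Delta_2$. It is discrete and cocompact, because the stabilizer of $w$ in the ambient group is open and compact. The complex $\Sigma=\Sigma_{\dA,\dB}$ has $4$ vertices, $4\cdot6/2=12$ edges and $3\cdot3=9$ squares. Proposition \ref{prop:cayley}(3) provides $\Gamma$ and the two fundamental groups. Only \eqref{eq:pres} remains to be shown.

We have $yx=x^2+x+cx=c(c+x)=c(y+1)$. Applying $\theta$ gives $(x+1)y=(c+1)x$. Also, $c$ commutes with $c+1$. In $\Lambda$ these identities read
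\begin{equation}\label{eq:three}
c_1=b_2b_1b_2,\qquad c_2=b_1^{-1}b_2b_1^{-1},\qquad c_1c_2=c_2c_1 .
\end{equation}
Given $c_1^2=c_2^2=1$, they are equivalent to the last three relations in \eqref{eq:pres}. Rearranging them and their inverses gives
\begin{alignat*}{3}
b_1b_2&=b_2^{-1}c_1,&\qquad b_1b_2^{-1}&=c_2b_1^{-1},&\qquad b_1c_2&=b_2b_1^{-1},\\
b_1^{-1}b_2&=c_2b_1,& b_1^{-1}b_2^{-1}&=b_2c_1,& b_1^{-1}c_2&=b_2^{-1}b_1,\\
c_1b_2&=b_2^{-1}b_1^{-1},& c_1b_2^{-1}&=b_2b_1,& c_1c_2&=c_2c_1 .
\end{alignat*}
These are all nine relations of the form $ab'=ba'$. Hence \eqref{eq:pres} is a presentation of $\Lambda$, by Proposition \ref{prop:cayley}(2).
\end{proof}

The following consequence is what forces the Albanese variety to vanish.

\begin{lem}\label{lem:odd}
$H^1(\Sigma,\bF_2)=\Hom(\Gamma,\bF_2)=0$.
\end{lem}

\begin{proof}
The $2$-group $\Lambda/\Gamma$ acts by conjugation on the finite $\bF_2$-vector space $\Hom(\Gamma,\bF_2)$. If this space is nonzero, it contains a nonzero fixed vector. The kernel $N$ of that homomorphism is normal in $\Lambda$, and $\Gamma/N$ is a central subgroup of order $2$ in $\Lambda/N$. The commuting involutions $c_1,c_2$ generate a complement to $\Gamma$ in $\Lambda$. Hence $\Lambda/N\cong(\bZ/2\bZ)^3$. But $\Lambda$ is generated by the two elements $b_1,b_2$, by \eqref{eq:three}. This is a contradiction.
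\end{proof}

\section{The fake quadric}\label{sec:quadric}

Let $k=\bF_2$, $R=\bF_2\pbb t$ and $F=\bF_2\prr t$. Choose any identifications of the completions of $K$ at $z=\infty$ and $z=0$ with the local field $F$, and any splittings of $Q$ at these places. This embeds $\Gamma$ in $\PGL_2(F)\times\PGL_2(F)$. By the Skolem--Noether theorem, the action on the product of trees is isomorphic to the action on $\Delta$ studied above. So what follows holds for every choice, including the one in \cite{Ru}.

\subsection{The formal scheme and its algebraization}
Let $\cY$ be the standard formal model over $R$ of the Drinfeld upper half plane, with its action of $\PGL_2(F)$. We need the following description of it; see \cite{Mum72} and \cite[Ch.~I, \S3]{BC}.
\begin{itemize}
\item The special fiber $Y$ is a union of lines $Y_u\cong\bP^1_k$, indexed equivariantly by the vertices $u$ of the Bruhat--Tits tree. Two lines meet exactly when their vertices span an edge $e$, and then they meet in a single $k$-rational node $Y_e$.
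\item For an edge $e$, remove all lines except the two through $Y_e$. What remains is an open formal subscheme $U_e$, isomorphic to an open part of $\Spf R\langle\xi,\eta\rangle/(\xi\eta-t)$. The $U_e$ cover $\cY$.
\end{itemize}
For a cell $\sigma=\sigma_1\times\sigma_2$ of $\Delta$, put $Z_\sigma=Y_{\sigma_1}\times Y_{\sigma_2}$. This is $\bP^1_k\times\bP^1_k$ for a vertex, $\bP^1_k$ for an edge, and a $k$-point for a square. For a square we also put $U_\sigma=U_{\sigma_1}\times U_{\sigma_2}$.

The next proposition is the construction of \cite{SV,Ru}. We include a proof, which is short in our case.

\begin{prop}\label{prop:alg}
The quotient $\cX=\Gamma\backslash(\cY\times_R\cY)$ is the formal completion of a flat projective $R$-scheme $X_\Gamma$. The generic fiber $X$ of $X_\Gamma$ is a smooth surface with ample canonical bundle and $\rc_1^2=8$.
\end{prop}

\begin{proof}
Let $\lambda\in\Gamma$. If $U_\sigma$ meets $\lambda U_\sigma$, then the squares $\sigma$ and $\lambda\sigma$ share a vertex. If $Z_u$ meets $\lambda Z_u$ for a vertex $u$, then $u$ and $\lambda u$ lie in a common square. In both cases $\lambda=1$, by \eqref{eq:free}. So $\cX$ is a formal scheme glued from nine charts $U_\sigma$, and the quotient map is a local isomorphism that embeds each $Z_u$. The special fiber $X_k$ of $\cX$ is thus reduced and is the union of four closed copies of $\bP^1_k\times\bP^1_k$. In particular it is proper.

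Each line of $Y$ carries three nodes, so the dualizing sheaf of $Y$ has degree $-2+3=1$ on it. The dualizing sheaf of $X_k$ therefore restricts to $\cO(1,1)$ on each of the four components. Hence it is ample, with self-intersection $4\cdot2=8$.

The charts show that $\cX\otimes R/t^n$ is a flat local complete intersection over $R/t^n$ for every $n$. Its relative dualizing sheaves are thus invertible and compatible with base change, and they form a line bundle on $\cX$. By Grothendieck's algebraization theorem, a proper formal $R$-scheme with a line bundle that is ample on the special fiber is the completion of a projective $R$-scheme \cite[5.4.5]{EGA}. This gives $X_\Gamma$.

By properness, every open set containing $X_k$ is all of $X_\Gamma$. So $X_\Gamma$ is a flat local complete intersection over $R$ of relative dimension $2$. Its dualizing sheaf is ample, being ample on $X_k$ \cite[4.7.1]{EGA}, and has the same self-intersection on both fibers. Finally, on a chart $\xi\eta=\xi'\eta'=t$ the Jacobian ideal, that is, the second Fitting ideal of the relative differentials, is $(\xi,\eta)(\xi',\eta')$. It contains $t^2$. So the Jacobian ideal of $X_\Gamma/R$ contains $t^2$ in the completed local rings at points of $X_k$, and hence everywhere. Therefore $X$ is smooth.
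\end{proof}

\subsection{The numerical invariants}

\begin{prop}\label{prop:coh}
$H^i(X_k,\cO_{X_k})\cong H^i(\Sigma,\bF_2)$ for all $i$.
\end{prop}

\begin{proof}
On the nodal curve $Y$ there is a $\PGL_2(F)$-equivariant exact sequence
\[
0\longrightarrow\cO_Y\longrightarrow\bigoplus_u\cO_{Y_u}\longrightarrow\bigoplus_e\cO_{Y_e}\longrightarrow0 .
\]
The maps are sums of restrictions; no signs are needed in characteristic $2$. The external tensor product over $k$ of two copies of this resolution is an equivariant resolution of $\cO_{Y\times Y}$. It descends to an exact sequence
\[
0\longrightarrow\cO_{X_k}\longrightarrow\bigoplus_{\dim\sigma=0}\cO_{Z_\sigma}\longrightarrow\bigoplus_{\dim\sigma=1}\cO_{Z_\sigma}\longrightarrow\bigoplus_{\dim\sigma=2}\cO_{Z_\sigma}\longrightarrow0,
\]
where $\sigma$ now runs over the cells of $\Sigma=\Gamma\backslash\Delta$. Each $\cO_{Z_\sigma}$ has $H^0=k$ and no higher cohomology. So the cohomology of $\cO_{X_k}$ is computed by the complex of global sections, which is the cellular cochain complex of $\Sigma$ with coefficients in $\bF_2$.
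\end{proof}

\begin{thm}\label{thm:quadric}
The surface $X$ is a fake quadric over $\bF_2\prr t$. It satisfies $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, and its Picard scheme is reduced.
\end{thm}

\begin{proof}
The complex $\Sigma$ is connected, has Euler characteristic $4-12+9=1$, and has $H^1(\Sigma,\bF_2)=0$ by Lemma \ref{lem:odd}. So $H^2(\Sigma,\bF_2)=0$ as well. By Proposition \ref{prop:coh}, the cohomology groups of $\cO_{X_k}$ have dimensions $1,0,0$. Since $X_\Gamma$ is flat and projective over $R$, upper semicontinuity gives the same dimensions for $\cO_X$. In particular $X$ is geometrically connected and $\chi(\cO_X)=1$.

By Proposition \ref{prop:alg}, $X$ is smooth and projective with ample canonical bundle. Hence it is minimal of general type. It has $\rc_1^2=8$, and Noether's formula gives $\rc_2=12\chi(\cO_X)-\rc_1^2=4$. The tangent space of the Picard scheme at the identity is $H^1(X,\cO_X)=0$. So the Picard scheme is reduced and its identity component is trivial. The Albanese variety is dual to the reduced identity component, and is therefore trivial.
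\end{proof}

\begin{thebibliography}{Mum79}

\bibitem[BC]{BC} J.-F. Boutot and H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque \textbf{196--197} (1991), 45--158.

\bibitem[BM]{BM} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES \textbf{92} (2000), 151--194.

\bibitem[Chi]{Chiu} P. Chiu, \emph{Cubic Ramanujan graphs}, Combinatorica \textbf{12} (1992), 275--285.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[Kur]{Kur} A. Kurihara, \emph{Construction of $p$-adic unit balls and the Hirzebruch proportionality}, Amer. J. Math. \textbf{102} (1980), 565--648.

\bibitem[LPS]{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

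\bibitem[MV]{MV} J. Mendel and A. Vdovina, \emph{Non-archimedean uniformization of fake quadrics}, arXiv:2611.37261.

\bibitem[MY]{MY} J. Mendel and J. Yu, \emph{$S$-arithmetic groups acting simply transitively on products of Bruhat--Tits trees}, arXiv:2305.04448.

\bibitem[Mor]{Mor} M. Morgenstern, \emph{Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$}, J. Combin. Theory Ser. B \textbf{62} (1994), 44--62.

\bibitem[Moz]{Moz} S. Mozes, \emph{Actions of Cartan subgroups}, Israel J. Math. \textbf{90} (1995), 253--294.

\bibitem[Mum72]{Mum72} D. Mumford, \emph{An analytic construction of degenerating curves over complete local rings}, Compositio Math. \textbf{24} (1972), 129--174.

\bibitem[Mum79]{Mum79} D. Mumford, \emph{An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$}, Amer. J. Math. \textbf{101} (1979), 233--244.

\bibitem[Mus]{Mus} G. A. Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR Sbornik \textbf{34} (1978), 187--214.

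\bibitem[Ru]{Ru} N. Rungtanapirom, \emph{Quaternionic arithmetic lattices of rank $2$ and a fake quadric in characteristic $2$}, arXiv:1707.09925.

\bibitem[RSV]{RSV} N. Rungtanapirom, J. Stix and A. Vdovina, \emph{Infinite series of quaternionic $1$-vertex cube complexes, the doubling construction, and explicit cubical Ramanujan complexes}, arXiv:1808.03290.

\bibitem[Ser]{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[SV]{SV} J. Stix and A. Vdovina, \emph{Simply transitive quaternionic lattices of rank $2$ over $\bF_q(t)$ and a non-classical fake quadric}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 453--498; arXiv:1304.5549.

\end{thebibliography}

\end{document}
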